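\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\e{\mathsf{e}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\Es{\mathcal{E}_*}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The largest doubling constant of a set\\ with large common energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Let $F(K)$ be the largest doubling constant of a finite subset $A$ of an abelian group such that the common energy of each partition $A=X\sqcup Y$ is at least $|X|^2|Y|^2/(K|A|)$. We prove the asymptotic formula $\log F(K)=(\kappa+o(1))K^{1/3}$, where $\kappa$ is an absolute constant and $5.4<\kappa<5.9$. As an application of the method, we obtain sharp bounds for the doubling of subsets of $A$ of any prescribed density.
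}

\section{Introduction}

For finite subsets $X,Y$ of an abelian group, the {\it common energy} is
\[
\E(X,Y)=|\{(x,x',y,y')\in X^2\times Y^2 : x+y=x'+y'\}|\,.
\]
If the {\it doubling constant} $\D[A]=|A+A|/|A|$ is small, then any two subsets of $A$ have large common energy. In the other direction, the theorem of Balog--Szemer\'edi \cite{BSz} and Gowers \cite{Gowers} shows that large energy forces some large subset of $A$ to have small doubling. To control the whole of $A$ one has to assume more. Elekes and Ruzsa \cite{ER} did this with a connectedness condition for graphs, and Shkredov \cite{Sh1} gave a polynomial criterion in terms of pairs of subsets of $A$. In \cite{Sh2} he asked only for large energy between a subset and its complement. Put
\[
\Es[A]=\max_{X\sqcup Y=A,\ X,Y\ne\emptyset}\frac{|X|^2|Y|^2}{|A|\,\E(X,Y)}\,,
\qquad
F(K)=\sup\{\D[A]:\Es[A]\le K\}\,,
\]
where the supremum is over all abelian groups. The main result of \cite{Sh2} is the following.

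\begin{theorem}[Shkredov]
For large $K$ one has $K^{1/4}\log K\ll\log F(K)\ll K^{1/3}\log^2K$.
\end{theorem}

We replace these bounds by an asymptotic formula.

\begin{theorem}\label{t:main}
There is an absolute constant $\kappa$, $5.4<\kappa<5.9$, such that
\[
F(K)=\exp\big((\kappa+o(1))K^{1/3}\big)\,,\qquad K\to\infty\,.
\]
More precisely, $\kappa=\gamma\I$, where $\gamma$ and $\I$ are defined in \eqref{def:gamma}, \eqref{def:I} below and satisfy
\[
1.172<\gamma\le2^{1/3}\,,\qquad 4.608<\I<4.677\,.
\]
\end{theorem}

The constant $\gamma$ measures how cheaply one can separate two subsets that are far apart additively. The constant $\I$ comes from a weighted isoperimetric problem on $[0,1]$, which describes how the mass of an extremal set should be spread between its two ends. We do not find the exact value of either constant. The upper and lower bounds for $\log F(K)$ match nevertheless, because our examples are built from a nearly extremal configuration for $\gamma$, whatever it looks like.

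The method also treats subsets of every density.

\begin{theorem}\label{t:dense}
Let $K\ge2$ and $0<\alpha\le1$. Every set $A$ with $\Es[A]\le K$ has a subset $A'$ such that $|A'|\ge\alpha|A|$ and
\[
\D[A']\le K^{O(1)}\exp\big(O((\alpha^2K)^{1/3})\big)\,.
\]
Conversely, there is a set $A$ with $\Es[A]\le K$ in which every subset $A'$ of size at least $\alpha|A|$ satisfies $\D[A']\ge K^{-O(1)}\exp\big(\Omega((\alpha^2K)^{1/3})\big)$.
\end{theorem}

At $\alpha=K^{-1/2}$ the doubling is polynomial. This endpoint is known, even under the weaker assumption $\E(A,A)\gg|A|^3/K$: see Reiher and Schoen \cite{RS}, and Zhi \cite{Zhi} for a better exponent. Theorem \ref{t:dense} connects it with the case $\alpha=1$.

We use several earlier ideas. Lemma \ref{l:w} is Fujishige's decomposition \cite{Fuj} for the submodular function $T\mapsto|B+T|$, and its first step is the choice of a minimal ratio familiar from Petridis \cite{Pet}. Lemma \ref{l:cover} adapts \cite[Proposition 5]{Sh2}. Chains of subgroups were used for lower bounds in \cite[Section 4]{Sh2}. Lemma \ref{l:trim} is the usual trimming argument for expanders, and Section \ref{sec:app} uses region growing in the manner of Leighton and Rao \cite{LR}.

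\section{Definitions}

Sets are identified with their indicator functions. A part of a partition may be empty. Put
\[
\e(X,Y)=\E(X,Y)^{1/2}=\|X*Y\|_2\,.
\]
This quantity is symmetric, and it is monotone and subadditive in each argument. We have
\begin{equation}\label{f:CS}
\frac{|X|^2|Y|^2}{|X+Y|}\le\E(X,Y)\le|X|^2|Y|\,.
\end{equation}
Writing $x+y=z+t$ as $x-t=z-y$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{f:mixed}
\langle X*Y,Z*T\rangle\le\e(X,T)\,\e(Y,Z)\,.
\end{equation}
We need Ruzsa's inequality \cite{Ruzsa,Pet}
\begin{equation}\label{f:Ruzsa}
|X+Y||Z|\le|X+Z||Y+Z|\,.
\end{equation}
We also need the Balog--Szemer\'edi--Gowers theorem, combined with the Pl\"unnecke--Ruzsa inequality (see \cite{TV}): if $\E(A,A)\ge|A|^3/M$ and $M\ge2$, then some $A'\subseteq A$ has $|A'|\ge M^{-O(1)}|A|$ and $|2A'-2A'|\le M^{O(1)}|A|$.

Let $U,V$ be disjoint subsets of a set $S$. We call $(S,U,V)$ an {\it $(\ell,m)$--bridge} if $|S|\le m$ and there are a finite nonempty set $B=-B$ and a number $\lambda>0$ such that
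\[
|B+U|\le\lambda m\,,\qquad |B+T|\ge\lambda e^{\ell}|T|\quad\mbox{for all }T\subseteq V\,.
\]
Its {\it width} is the minimum of $\E(X,Y)^{1/3}$ over all partitions $S=X\sqcup Y$ with $U\subseteq X$, $V\subseteq Y$. Define
\begin{equation}\label{def:gamma}
\gamma=\limsup_{\ell\to\infty}\ \sup\{\ell\sigma/m : \mbox{there is an $(\ell,m)$--bridge of width }\sigma\}\,.
\end{equation}
Proposition \ref{p:gamma_low}, whose proof is independent of the rest, shows that $\gamma>0$.

Put $p(t)=t^2(1-t)^2$. Thus $\Es[A]\le K$ means that $\E(X,A\setminus X)\ge p(|X|/|A|)|A|^3/K$ for all $X\subseteq A$. A positive step function $\psi$ on $[0,1]$ is {\it admissible} if
\[
\psi(t_1)+\dots+\psi(t_k)\ge p(t_k-t_{k-1}+\dots\pm t_1)
\]
for any points of continuity $0<t_1<\dots<t_k<1$. In other words, if these points cut $[0,1]$ into intervals coloured alternately in two colours, then the sum is at least $p$ of the measure of either colour. Define
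\begin{equation}\label{def:I}
\I=\sup_{\psi\ \mathrm{admissible}}\int_0^1\psi(t)^{-1/3}\,dt\,.
\end{equation}
Logarithms are natural, and $\ll$, $\gg$ are Vinogradov's symbols.

\section{The proof of the upper bound}

We begin by arranging the elements of a set according to their additive distance from $B$.

\begin{lemma}\label{l:w}
Let $S$ and $B$ be finite nonempty sets. There is a function $w:S\to(0,\infty)$ such that $w(T):=\sum_{a\in T\cap S}w(a)\le|B+T|$ for every finite set $T$, with equality for all sublevel sets $T=\{a\in S:w(a)\le\tau\}$.
\end{lemma}
\begin{proof}
Put $X_0=\emptyset$. While $X_{i-1}\ne S$, choose a nonempty $L_i\subseteq S\setminus X_{i-1}$ that minimizes
\[
w_i=|(B+L_i)\setminus(B+X_{i-1})|\,/\,|L_i|\,.
\]
Put $X_i=X_{i-1}\cup L_i$ and $w=w_i$ on $L_i$. Then $w_1>0$, and $w_{i+1}\ge w_i$ because $L_i\cup L_{i+1}$ was available at step $i$. So each sublevel set is some $X_i$, and $w(X_i)=|B+X_i|$. For any $T$, the sets $(B+(T\cap L_i))\setminus(B+X_{i-1})$ are disjoint subsets of $B+T$ of sizes at least $w_i|T\cap L_i|$.
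\end{proof}

From now on $B=-B$. We call $\phi=\log w$ the {\it height} on $S$ given by $B$. Write $S_{\le s}$, $S_{>s}$, $S_I$ for the sets of elements with height at most $s$, greater than $s$, or in $I$. Put
\[
P(s)=\sum_{x,x'\in S_{\le s}}\min\{w(x),w(x')\}\,,\quad
Q(s)=\sum_{y\in S_{>s}}\frac1{w(y)}\,,\quad
\rho(s)=\sum_{a\in S}e^{-|\phi(a)-s|/2}\,.
\]
Clearly $\rho(s)\le|S|$. Lemma \ref{l:w} gives
\begin{equation}\label{f:levels}
|B+S_{\le s}|\le e^s\rho(s)\,,\qquad |B+T|\ge e^s|T|\quad\mbox{for }T\subseteq S_{>s}\,.
\end{equation}

\begin{lemma}\label{l:PQ}
For all real $s,t$ one has
\[
\E(S_{\le s},S_{>t})\le P(s)Q(t)\le e^{s-t}\min\{\rho(s),|S_{\le s}|\}^2\rho(t)\,.
\]
\end{lemma}
\begin{proof}
Let $X=S_{\le s}$, $Y=S_{>t}$, and extend $w$ by zero. Let $r(d)$ be the number of representations $d=x-x'$ with $x,x'\in X$. Since $r$ is even and $z+1/z\ge2$ for $z>0$,
\[
\E(X,Y)=\sum_{y,y'\in Y}r(y'-y)\le\sum_{y,y'\in Y}r(y'-y)\frac{w(y')}{w(y)}
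\le\sum_{y\in Y}\frac1{w(y)}\sum_{x,x'\in X}w(y+x-x')\,.
\]
For fixed $x'$, the elements $x$ with $w(x)\le w(x')$ form a sublevel set $X'$, and $w(y-x'+X')\le|B+X'|=w(X')$. For fixed $x$, the elements $x'$ with $w(x')<w(x)$ form a sublevel set $X''$, and $w(y+x-X'')\le|B-X''|=w(X'')$. Hence the inner sum is at most $P(s)$. The second inequality follows from $P(s)\le(\sum_{x\in X}w(x)^{1/2})^2$ and $Q(t)\le e^{-t}\rho(t)$.
\end{proof}

\begin{lemma}\label{l:ends}
Let $(S,U,V)$ be an $(\ell,m)$--bridge of width $\sigma$, with $\ell$ large, and let $\phi$ be the height given by its set $B$. There is an interval $[s_0,s_1]$ of length $\ell-6\log\ell$ such that
\[
\e(X,Y)\ge\sigma^{3/2}-2m^{3/2}\ell^{-3}
\]
for each partition $S=X\sqcup Y$ with $S_{\le s_0}\subseteq X$, $S_{>s_1}\subseteq Y$.
\end{lemma}
\begin{proof}
Take $e^{s_0}=\lambda\ell^3$ and $e^{s_1}=\lambda e^\ell\ell^{-3}$. By \eqref{f:levels}, each of $U\cap S_{>s_0}$ and $V\cap S_{\le s_1}$ has at most $m\ell^{-3}$ elements. So we can separate $U$ from $V$ by moving a set $Z$ with $|Z|\le2m\ell^{-3}$ across the partition. This increases $\e(X,Y)$ by at most $\e(Z,S)\le|Z|m^{1/2}$.
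\end{proof}

\begin{proposition}\label{p:gamma_up}
One has $\gamma\le2^{1/3}$.
\end{proposition}
\begin{proof}
Consider an $(\ell,m)$--bridge of width $\sigma\ge m/\ell$, where $\ell\to\infty$. By Lemmas \ref{l:PQ} and \ref{l:ends}, we have $PQ\ge\mu:=(1-o(1))\sigma^3$ on $[s_0,s_1]$. Since $\int_{\mathbb R}e^sQ(s)\,ds=|S|\le m$, there is $a\in[s_0,s_0+\sqrt\ell]$ with $e^aQ(a)\le m/\sqrt\ell$. Put
\[
W(s)=w(S_{\le s})\,,\qquad \Psi(s)=\frac{e^s}{P(s)}+\frac{W(s)^2}{P(s)^2}\,.
\]
As $W^2\le e^sP$, we have $\Psi(a)\le2e^a/P(a)\le2m/(\mu\sqrt\ell)$.

Between consecutive values of $\phi$ one has $d\Psi=e^s\,ds/P$. When $s$ passes a value taken by $k$ elements, $W$ increases by $e^sk$ and $P$ by $2Wk+e^sk^2$. Interpolate this jump by a parameter $u\in[0,k]$, with $s$ fixed, so that $W'=e^s$ and $P'=2W$. Then
\[
\Psi'=-4W^3/P^3=-\tfrac12(P'/P)^3\,.
\]
The total length of all the $u$--intervals is at most $m$. Hence H\"older's inequality gives
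\[
\int_a^{s_1}\frac{e^s\,ds}{P(s)}=\Psi(s_1)-\Psi(a)+\frac12\int\Big(\frac{P'}P\Big)^3du
\ge\frac1{2m^2}\log^3\frac{P(s_1)}{P(a)}-\Psi(a)\,.
\]
Here $P(a)\le e^am^2$ and $P(s_1)\ge\mu/Q(s_1)\ge\mu e^{s_1}/m$, so the logarithm is at least $(1-o(1))\ell$. The left side is at most $\mu^{-1}\int e^sQ\,ds\le m/\mu$. Thus $\mu\ell^3\le(2+o(1))m^3$.
\end{proof}

The next lemma is the form in which the definition of $\gamma$ will be used, for both bounds.

\begin{lemma}\label{l:cut}
Let $I=(s,s+h]$ and suppose that $\rho\le R$ on $[s,s+h]$. Every $Z\subseteq S$ has a partition into sets $Z^-\subseteq S_{\le s+h-\sqrt h}$ and $Z^+\subseteq S_{>s+\sqrt h}$ such that
\[
\e(Z^-,Z^+)\le\Big(\frac{(\gamma+o(1))|Z\cap S_I|}{h}\Big)^{3/2}+3R^{3/2}e^{-\sqrt h/2}\,.
\]
Here $h\to\infty$, and $o(1)$ depends only on $h$.
\end{lemma}
\begin{proof}
Put $r=\sqrt h$, $m=\max\{|Z\cap S_I|,Re^{-r}\}$ and
\[
U=Z\cap S_{(s,s+r]}\,,\qquad V=Z\cap S_{(s+h-r,s+h]}\,.
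\]
By \eqref{f:levels}, $(Z\cap S_I,U,V)$ is an $(h-3r,m)$--bridge, with $\lambda=e^{s+2r}$. So it has a partition $X\sqcup Y$ with $U\subseteq X$, $V\subseteq Y$ and $\E(X,Y)^{1/3}\le(\gamma+o(1))m/h$. Add $Z\cap S_{\le s}$ to $X$ and $Z\cap S_{>s+h}$ to $Y$. By Lemma \ref{l:PQ}, this increases $\e(X,Y)$ by at most
\begin{equation}\label{f:margins}
\e(S_{\le s},S_{>s+r})+\e(S_{\le s+h-r},S_{>s+h})\le2R^{3/2}e^{-r/2}\,.
\end{equation}
This proves the lemma.
\end{proof}

\begin{lemma}\label{l:cover}
There is an absolute constant $C_0$ with the following property. Let $|A|\ge2$, $K\ge2$ and $\Es[A]\le K$. Then there are disjoint sets $A_1,\dots,A_k\subseteq A$, containing all but at most $|A|/(16K)$ elements of $A$, such that for $B_i=A_i-A_i$ one has
\[
|A_i|\ge K^{-C_0}|A|\,,\qquad|B_i+B_i|\le K^{C_0}|A|\,,
\]
and $A$ is covered by at most $K^{C_0}$ translates of the sets $B_i$.
\end{lemma}
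\begin{proof}
If $X\subseteq A$ and $|A|/(16K)\le|X|\le|A|/2$, then \eqref{f:mixed} gives $\E(X,A\setminus X)\le\e(X,X)|A|^{3/2}$. Hence $\E(X,X)\ge K^{-O(1)}|A|^3$. So we can remove sets $A_i$ by the Balog--Szemer\'edi--Gowers theorem until the remainder $A_0$ has size at most $|A|/(16K)$. Clearly $k\le K^{O(1)}$.

Take a maximal $Z\subseteq A_0$ whose nonzero differences avoid all the $B_i$. Then $\E(Z,A_i)=|Z||A_i|$, so
\[
\frac{|Z||A|^{1/2}}{2K^{1/2}}\le\e(Z,A\setminus Z)\le(k|Z||A|)^{1/2}+|Z||A_0|^{1/2}\,.
\]
Thus $|Z|\le16Kk$. Finally, $A_0\subseteq\bigcup_i(Z+B_i)$, and each $A_i$ lies in a translate of $B_i$.
\end{proof}

\begin{theorem}\label{t:upper}
One has $\limsup_{K\to\infty}K^{-1/3}\log F(K)\le\gamma\I$.
\end{theorem}
\begin{proof}
Take any sequence of sets $A$ with $|A|\ge2$, $\Es[A]\le K$ and $K\to\infty$. Apply Lemma \ref{l:cover} and choose $i,j$ to maximize $|B_i+B_j|$, so that $|A+A|\le K^{2C_0}|B_i+B_j|$. Let $\phi$ be the height on $A$ given by $B_i$, and put
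\[
s(t)=\min\{s:|A_{\le s}|\ge t|A|\}\,,\qquad\eta=K^{-C_0}/2\,.
\]
By \eqref{f:levels}, $|A_i\cap A_{>s}|\le e^{-s}K^{C_0}|A|$, and hence $s(\eta)\le O(\log K)$. The set $T=A_j\cap A_{\le s(1-\eta)}$ has at least $\eta|A|$ elements. So \eqref{f:Ruzsa} and \eqref{f:levels} give
\[
|B_i+B_j|\le\frac{|B_i+T||B_j+T|}{|T|}\le K^{O(1)}e^{s(1-\eta)}|A|\,.
\]
Therefore
\begin{equation}\label{f:range}
\log\D[A]\le s(1-\eta)-s(\eta)+O(\log K)\,.
\end{equation}

Suppose that $t'-t\ge\eta$ and $h:=s(t')-s(t)\ge\log^3K$. Apply Lemma \ref{l:cut} to $Z=A$ and $I=(s(t),s(t')-1]$, with $R=|A|$. Its error term is negligible, and we get a partition of $A$ with
\begin{equation}\label{f:cutA}
t\le\frac{|Z^-|}{|A|}\le t'\,,\qquad\E(Z^-,Z^+)\le\Big(\frac{(\gamma+o(1))(t'-t)|A|}h\Big)^3\,.
\end{equation}
For $(t,t')=(u,2u)$ or $(1-2u,1-u)$, where $\eta\le u\le1/4$, comparison with $\Es[A]\le K$ gives $h\ll(uK)^{1/3}+\log^3K$. Fix $\delta\le1/4$ with $1/\delta$ an integer. Summing over dyadic $u$, we obtain
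\begin{equation}\label{f:tails}
s(\delta)-s(\eta)+s(1-\eta)-s(1-\delta)\ll(\delta K)^{1/3}+\log^4K\,.
\end{equation}

Now fix a large multiple $n$ of $1/\delta$, and divide $[0,1]$ into $n$ equal cells. For $1<\nu<n$ put $h_\nu=s(\nu/n)-s((\nu-1)/n)$. By \eqref{f:cutA}, $h_\nu\ll_nK^{1/3}$. Passing to a subsequence, we may assume that $h_\nu/K^{1/3}\to\tau_\nu$. Call the $\nu$th cell {\it active} if $1<\nu<n$ and $\tau_\nu>0$, and let $Z_\nu^\pm$ be its partition \eqref{f:cutA}. Define $\psi=(\gamma/(n\tau_\nu))^3$ on active cells, and $\psi=1$ on the others.

We claim that $\psi+1/n$ is admissible. It is enough to consider points $t_1<\dots<t_k$ in active cells. Let $X$ be the symmetric difference of the $k$ corresponding sets $Z_\nu^-$, taken with multiplicity. These sets are nested, so $|X|/|A|$ differs from $t_k-t_{k-1}+\cdots$ by at most $k/n$. Every pair from $X\times(A\setminus X)$ is separated by one of our partitions. Hence
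\[
X*(A\setminus X)\le\sum_\nu Z_\nu^-*Z_\nu^+
\]
pointwise, the sum being over the cells involved. For $\nu<\nu'$, \eqref{f:mixed} and Lemma \ref{l:PQ} give
\[
\langle Z_\nu^-*Z_\nu^+,Z_{\nu'}^-*Z_{\nu'}^+\rangle\le\e(Z_\nu^-,Z_{\nu'}^+)|A|^{3/2}\le e^{-\sqrt{h_\nu-1}/2}|A|^3=o(|A|^3/K)\,.
\]
Consequently
\[
p(|X|/|A|)\le K|A|^{-3}\E(X,A\setminus X)\le\psi(t_1)+\dots+\psi(t_k)+o(1)\,.
\]
Since $|p'|\le1$, the claim follows.

In particular $\psi\ge p(\delta)-1/n$ almost everywhere on $[\delta,1-\delta]$. Thus
\[
\lim\frac{s(1-\delta)-s(\delta)}{K^{1/3}}\le\gamma\int_\delta^{1-\delta}\psi^{-1/3}\le(1+O_\delta(1/n))\gamma\I\,.
\]
Combine this with \eqref{f:range} and \eqref{f:tails}, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{The construction}

We first show that, up to removing a few elements, very unbalanced partitions can be ignored.

\begin{lemma}\label{l:trim}
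Let $0<\eps\le1/20$ and $\Lambda>0$. Suppose that $\E(X,A\setminus X)\ge\Lambda^2(p(|X|/|A|)-\eps^4)$ for all $X\subseteq A$. Then there is $A^*\subseteq A$ with $|A^*|\ge(1-3\eps)|A|$ and $\Es[A^*]\le(1+O(\eps))|A|^3/\Lambda^2$.
\end{lemma}
\begin{proof}
Small letters denote densities in $A$. The assumption gives $\e(Z,A\setminus Z)\ge\Lambda(z(1-z)-\eps^2)$ for all $Z\subseteq A$. Take a maximal $Z$, possibly empty, with
\[
z\le2/3\,,\qquad\e(Z,A\setminus Z)\le(1-\eps)\Lambda z(1-z)\,.
\]
Then $z\le3\eps$. Put $A^*=A\setminus Z$, and let $A^*=X\sqcup Y$ with $0<x\le y$. We have $x+z\le2/3$, so the maximality of $Z$ yields
\[
\e(X,Y)\ge\e(X\cup Z,Y)-\e(Z,A^*)\ge(1-\eps)\Lambda\big((x+z)y-z(x+y)\big)\,.
\]
The right side equals $(1-\eps)\Lambda x(y-z)\ge(1-10\eps)\Lambda xy$.
\end{proof}

The definition of $\gamma$ provides good bridges only along a sequence of lengths, and says nothing about their shape. The next lemma shows that extremality forces a uniform and well connected structure at every much smaller scale.

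\begin{lemma}\label{l:chain}
Fix $n$. For every large real $h$ there are a number $\sigma$ and disjoint subsets $S_0,\dots,S_n$ of an abelian group such that, as $h\to\infty$, the following holds.

$(i)$ $|S_i|=(1+o(1))h\sigma/\gamma$ for all $i$.

$(ii)$ $\E(S_0\cup\dots\cup S_i,\,S_j\cup\dots\cup S_n)\le(h^2\sigma)^3e^{-(j-i-1)h}$ for $i<j$.

$(iii)$ Let $C$ be a coset of a finite subgroup of another abelian group, let $i\le j$, and let $X\sqcup Y=(S_i\cup\dots\cup S_j)\times C$. Denote by $y$ the density of $Y$ in $S_i\times C$, and by $x$ the density of $X$ in $S_j\times C$. Then, uniformly in these data,
\[
\e(X,Y)\ge(|C|\sigma)^{3/2}\big(1-x^{3/2}-y^{3/2}-o(1)\big)\,.
\]
\end{lemma}
\begin{proof}
Take an $(\ell,m)$--bridge $(S,U,V)$ of width $\sigma$, with $\ell\ge h^2$ and $\ell\sigma/m=\gamma+o(1)$. Since $U$ and $V$ are nonempty, $\lambda e^\ell\le|B|\le\lambda m$. Hence $\sigma\gg e^\ell/\ell$. By Lemma \ref{l:ends},
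\begin{equation}\label{f:wide}
\e(X,Y)\ge(1-o(1))\sigma^{3/2}\quad\mbox{if }\ S=X\sqcup Y,\ \ S_{\le s_0}\subseteq X,\ \ S_{>s_1}\subseteq Y\,.
\end{equation}
Choose $s$ uniformly in $[s_0,s_1-(n+1)h]$, an interval of length $(1-o(1))\ell$. Put
\[
I_i=(s+ih,s+(i+1)h]\,,\qquad S_i=S_{I_i}\,,\qquad J=[s,s+(n+1)h]\,.
\]
The expectation of $|S_i|$ is at most $(1+o(1))h\sigma/\gamma$. Also $\max_J\rho\le\sum_{a\in S}e^{-\mathrm{dist}(\phi(a),J)/2}$, and this sum has expectation $O_n(h\sigma)$. So $\rho\le R:=h^2\sigma$ on $J$ with probability $1-o(1)$. We can therefore fix $s$ for which this holds and $\sum_i|S_i|\le(n+1+o(1))h\sigma/\gamma$.

With this $R$, the error term of Lemma \ref{l:cut} is $o(\sigma^{3/2})$. Applying that lemma to $Z=S$ and $I=I_i$, and using \eqref{f:wide}, we get $|S_i|\ge(1-o(1))h\sigma/\gamma$ for each $i$. This proves $(i)$. Part $(ii)$ follows from Lemma \ref{l:PQ}.

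To prove $(iii)$, let $T=S_i\cup\dots\cup S_j$ and first suppose that $|C|=1$. Apply Lemma \ref{l:cut} to $Y$ in $I_i$ and to $X$ in $I_j$, and put $T^\pm=X^\pm\cup Y^\pm$. Pointwise,
\[
T^-*T^+\le X*Y+X^-*X^++Y^-*Y^+\,.
\]
So by $(i)$,
\[
\e(T^-,T^+)\le\e(X,Y)+\sigma^{3/2}\big(x^{3/2}+y^{3/2}+o(1)\big)\,.
\]
Add to $T^-$ all elements of $S$ below $I_i$, and to $T^+$ all those above $I_j$. As in \eqref{f:margins}, this increases $\e(T^-,T^+)$ by $o(\sigma^{3/2})$. Now \eqref{f:wide} gives the required bound.

For general $C$, let $f(a)$ be the density of $X$ in $\{a\}\times C$ and let $g(a)=1-f(a)$, for $a\in T$. Both functions vanish outside $T$. Since $|C+C|=|C|$, the Cauchy--Schwarz inequality on each fibre gives $\E(X,Y)\ge|C|^3\|f*g\|_2^2$. Form a random partition $T=X'\sqcup Y'$ by putting each $a$ into $X'$ independently with probability $f(a)$. At most $|T|^2$ of the quadruples counted by $\E(X',Y')$ can have a repeated entry. Hence the expectation of $\e(X',Y')$ is at most $\|f*g\|_2+|T|$, and $|T|=o(\sigma^{3/2})$. The two relevant densities have means $x,y$ and variances $o(1)$. It remains to average the case $|C|=1$.
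\end{proof}

\begin{theorem}\label{t:lower}
One has $\liminf_{K\to\infty}K^{-1/3}\log F(K)\ge\gamma\I$.
\end{theorem}
\begin{proof}
Fix an admissible $\psi$. Increasing it slightly, we may assume that the values of $\psi^{1/3}$ are rational, with common denominator $d$. Fix a small $\theta>0$, and then $\eps>0$ small in terms of $\psi$, $d$ and $\theta$. We use four more parameters $\delta,M,k,h$. The letter $\xi$ stands for any quantity that can be made arbitrarily small by taking $\delta$ small and then $M$, $k$, $h$ large, in this order.

Divide $[0,1]$ into consecutive intervals $\Delta_1,\dots,\Delta_N$ of length at most $\delta$, so that $\psi$ equals $\psi_j=(d_j/d)^3$ inside $\Delta_j$. For $M\ge N$, the group
\[
\Gamma=(\Z/d_1\cdots d_N\Z)\times(\Z/M\Z)
\]
contains disjoint cosets $C_1,\dots,C_N$ with $|C_j|=d_j$. Put
\[
n_0=0\,,\qquad n_j=n_{j-1}+\lceil k|\Delta_j|\psi_j^{-1/3}\rceil\,,\qquad n=n_N\ge k\int_0^1\psi^{-1/3}\,.
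\]
Take $S_0,\dots,S_n$ from Lemma \ref{l:chain}, and let $A$ be the union of the sets
\[
T_j=(S_{n_{j-1}}\cup\dots\cup S_{n_j})\times C_j\quad(1\le j\le N)\,,\qquad
J_j=S_{n_j}\times\Gamma\quad(0\le j\le N)\,.
\]
The $T_j$ are disjoint. By $(i)$, the $J_j$ together have size $\xi|A|$, and
\[
|A|=(1+\xi)kdh\sigma/\gamma\,,\qquad|T_j|=(1+\xi)|\Delta_j||A|\,.
\]
We claim that, uniformly over all partitions $A=X\sqcup Y$,
\begin{equation}\label{f:claim}
\E(X,Y)\ge(d\sigma)^3\big(p(|X|/|A|)-\xi\big)\,.
\end{equation}

We may assume that $\E(X,Y)\le(d\sigma)^3$. Regard $X$ and $Y$ as two colours, and give each $J_j$ the colour of its majority. Let $z\le1/2$ be the density of the minority in $J_j$. Since $1-z^{3/2}-(1-z)^{3/2}\ge z/4$, part $(iii)$ gives $z\le4(d/|\Gamma|)^{3/2}+o(1)$. Thus in each set $S_{n_j}\times C_l$ the minority has density at most $z|\Gamma|=\xi$.

Put $e_j=\e(X\cap T_j,Y\cap T_j)/(d\sigma)^{3/2}$. Then
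\[
\sum_je_j^2\le\E(X,Y)/(d\sigma)^3\le1\,.
\]
Let $n_{j-1}\le i\le n_j$, and let $v$ be the density in $S_i\times C_j$ of the colour opposite to that of $J_{j-1}$. Applying $(iii)$ to $(S_{n_{j-1}}\cup\dots\cup S_i)\times C_j$, we get
\[
e_j\ge\psi_j^{1/2}(v-\xi)\,.
\]
This has two consequences. First, $e_j^2\ge(1-\xi)\psi_j$ if $J_{j-1}$ and $J_j$ have different colours. Second, the proportion of $T_j$ not coloured like $J_{j-1}$ is at most $e_j\psi_j^{-1/2}+\xi$.

Let $\Delta$ be the union of those $\Delta_j$ for which $J_{j-1}$ has colour $X$. Since $\sum_j|\Delta_j|e_j\le\delta^{1/2}$, the second consequence gives $|X|/|A|=|\Delta|+\xi$. Each boundary point of $\Delta$ in $(0,1)$ is the right end of an interval $\Delta_j$ for which $J_{j-1}$ and $J_j$ have different colours. So the first consequence and admissibility give $\sum_je_j^2\ge(1-\xi)p(|\Delta|)$. This proves \eqref{f:claim}.

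By Lemma \ref{l:trim}, we obtain $A^*\subseteq A$ with
\[
|A^*|\ge(1-3\eps)|A|\,,\qquad\Es[A^*]\le(1+O(\eps))(kh/\gamma)^3\,.
\]
Consider the part of $A$ lying over the $S_i$ with $i\le\theta n$, and the part lying over those with $i\ge(1-\theta)n$. Each has size $\gg_{\psi,d}\theta|A|$, so $A^*$ contains at least half of each. By $(ii)$, their common energy is at most $|\Gamma|^3(h^2\sigma)^3e^{-((1-2\theta)n-1)h}$. Hence \eqref{f:CS} gives
\[
\log\D[A^*]\ge\big((1-2\theta)n-1-o(1)\big)h\ge(1-3\theta)kh\int_0^1\psi^{-1/3}\,.
\]
The parameter $h$ is an arbitrary large real number. So for every large $K$ we can choose it so that $\Es[A^*]\le K$ and $kh\ge(1-O(\eps))\gamma K^{1/3}$. Let $\eps$ and $\theta$ tend to zero, and take the supremum over $\psi$.
\end{proof}

\section{Estimates for the constants}

Theorems \ref{t:upper} and \ref{t:lower} give $\kappa=\gamma\I$. Together with Proposition \ref{p:gamma_up}, the two propositions of this section complete the proof of Theorem \ref{t:main}.

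\begin{proposition}\label{p:gamma_low}
One has $\gamma>1.172$.
\end{proposition}
\begin{proof}
Let $n$ be large, and let $H_i$ be the group of sequences over $\Z/10\Z$ supported on $\{i+1,\dots,i+n\}$. Put
\[
S=H_{-5}\cup\dots\cup H_{n+5}\,,\qquad U=H_0\,,\qquad V=H_n\setminus\{0\}\,.
\]
With $B=H_0$ and $\lambda=1$, this is an $(n\log10,|S|)$--bridge, and $|S|=(0.9n+O(1))10^n$. Measure sizes in units of $10^n$ and energies in units of $10^{3n}$. We show that $\E(X,Y)>0.0962$ whenever $S=X\sqcup Y$, $U\subseteq X$, $V\subseteq Y$. This gives $\gamma\ge0.0962^{1/3}(\log10)/0.9>1.172$.

For some $0\le i<n$, the set $X$ contains at least half of $H_i$ and $Y$ contains at least half of $H_{i+1}$. Shift the indices so that $i=0$. Then $a:=|Y\cap H_0|$ and $b:=|X\cap H_1|$ are at most $1/2$. Put $I=H_0\cap H_1$ and
\[
L_i=H_{-i}\setminus H_{1-i}\,,\qquad R_i=H_{1+i}\setminus H_i\qquad(0\le i\le5)\,.
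\]
These sets are disjoint, $|I|=0.1$ and $|L_i|=|R_i|=0.9$. Looking at the extreme coordinates, we see that
\[
|L_i+R_j|\le0.81\cdot10^{1+i+j}\,,\qquad|L_i+H_0|\le0.9\cdot10^i\quad(i\ge1)\,.
\]
Let $f_i$ be the density of $X$ in $L_i$, and $g_i$ the density of $Y$ in $R_i$. Using \eqref{f:CS}, we count the following disjoint classes of quadruples $(x,x',y,y')$.

(A) All four entries lie in $H_0$, or all lie in $H_1$. This contributes at least $p(a)+p(b)-\E(X\cap I,Y\cap I)\ge p(a)+p(b)-1/8000$.

(B) $x,x'\in L_i$ and $y,y'\in R_j$ for some $i,j$. Put $f=\sum_i0.9\cdot10^{-i}f_i^2\le1$ and $g=\sum_i0.9\cdot10^{-i}g_i^2\le1$. The contribution is at least $0.1fg\ge0.1(f+g-1)$.

(C) For some $i\ge1$, one of the pairs $(x,x')$, $(y,y')$ lies in $L_i$, and the other lies in $H_0$ or in $L_i$. For each $i$ this contributes at least
\[
0.9\cdot10^{-i}\big(a^2f_i^2+(1-a)^2(1-f_i)^2\big)+0.9^4p(f_i)\,.
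\]

(D) The mirror image of (C), with $R_i$, $H_1$, $g_i$, $b$ in place of $L_i$, $H_0$, $f_i$, $a$.

Let $c=\min\{0.1+a^2,1/4\}$. For $i\ge1$ and $u=f_i(1-f_i)$, the terms of (B) and (C) involving $f_i$ sum to at least
\[
0.9\cdot10^{-i}c(1-2u)+0.9^4u^2\ge0.9\cdot10^{-i}c-10^{-2i}c^2/0.81\,.
\]
Over $1\le i\le5$ this gives at least $0.1c-c^2/80-10^{-5}$. For $i=0$ we have $0.9f_0=0.9-v$, where $v=a-|Y\cap I|\ge(a-0.1)_+$. Hence
\[
0.09f_0^2\ge0.09-0.2a+0.2|Y\cap I|+0.1(a-0.1)_+^2\,.
\]
Adding the mirror terms, we obtain
\[
\E(X,Y)\ge0.1-\tfrac1{8000}-2\cdot10^{-5}+q(a)+q(b)\,,
\]
where
\[
q(a)=p(a)-0.2a+0.1(a-0.1)_+^2+0.1c-c^2/80\,.
\]
It remains to check that $q\ge-0.0018$ on $[0,1/2]$. For $a\le3/8$ we have $c=0.1+a^2$. Dropping the third term of $q$ leaves
\[
(a-0.14)^2(0.9875a^2-1.7235a+0.595565)+0.0005388a-0.001798074\,,
\]
and the quadratic factor is positive on $[0,3/8]$. For $3/8\le a\le1/2$, the sum of the first three terms of $q$ is concave and is at least $-0.0215$ at both ends. The last two terms sum to more than $0.023$.
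\end{proof}

\begin{proposition}
One has $4.608<\I<4.677$.
\end{proposition}
\begin{proof}
Put $\beta(z)=\int_0^zp^{-1/3}$. The numerical values below are obtained by integrating the binomial series of $(1-t)^{-2/3}$ term by term against $t^{-2/3}$.

For the lower bound, let $z_*=(3-\sqrt3)/6$ be the first inflection point of $p$. Let $\tilde p$ equal $p$ on $[0,z_*]$ and continue along the tangent, whose slope is $\sqrt3/9$. This function is convex and increasing, and $\tilde p\ge p$ on $[0,1]$. Define
\[
\psi_0(u)=\psi_0(1-u)=\min\{\tilde p(2u)/2,\,1/16\}\,,\qquad0\le u\le1/2\,.
\]
Given points $t_1<\dots<t_k$, let $u$ be the last of them in $[0,1/2]$ and $1-v$ the first in $(1/2,1]$. Put $u=0$ or $v=0$ if there is no such point. One of the two colours has measure at most $u+v$. By convexity,
\[
\psi_0(u)+\psi_0(v)\ge\min\{\tilde p(u+v),1/16\}\,.
\]
Hence every positive step function above $\psi_0$ is admissible. Since $\beta(z_*)=1.85717\ldots$, monotone convergence gives
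\[
\I\ge\int_0^1\psi_0^{-1/3}=2^{1/3}\beta(z_*)+9\sqrt3\,(16^{-2/3}-72^{-2/3})+16^{1/3}\Big(1-z_*-\frac{7\sqrt3}{24}\Big)=4.6085\ldots
\]

For the upper bound, put $g(z)=\max\{p(z)/2,\,p(z/2)\}$. The first expression is the larger one exactly on $[0,z_0]$, where $z_0=(6-2\sqrt2)/7<1/2$. So $g$ is increasing on $[0,1]$. Let $\psi$ be admissible and $y>0$. Take the least $u,v\in[0,1/2]$ such that almost all of $\{\psi\le y\}$ lies in $[0,u]\cup[1-v,1]$. Admissibility for one and two points gives $p(u),p(v)\le y$ and $p(u+v)\le2y$. Hence $g(u+v)\le y$, and so the measure of $\{\psi\le y\}$ is at most that of $\{g\le y\}$. Therefore
\[
\int_0^1\psi^{-1/3}\le\int_0^1g^{-1/3}=2^{1/3}\beta(z_0)+2\beta(1/2)-2\beta(z_0/2)=4.6762\ldots,
\]
where $\beta(z_0)\approx2.53150$, $\beta(1/2)\approx2.64996$ and $\beta(z_0/2)\approx1.90657$.
\end{proof}

\section{An application}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{t:dense}]
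For the first assertion we may assume that $|A|\ge2$ and $\alpha\ge K^{-1/2}$. By Theorem \ref{t:main}, we may also assume that $\alpha\le1/10$. Measure sizes, and also $\rho$, in units of $|A|$, and energies in units of $|A|^3$. Take $A_i$, $B_i$ from Lemma \ref{l:cover}, and put
\[
h=C_1\big((\alpha^2K)^{1/3}+\log K\big)
\]
with a large absolute constant $C_1$. If some $A'\subseteq A$ has $|A'|\ge\alpha$ and $|A'+B_i|\le e^{8h}$, then \eqref{f:Ruzsa} gives $|A'+A'|\le e^{16h}K^{C_0}$, as required. Suppose that there is no such $A'$ for any $i$.

Let $S\subseteq A$, $|S|>1/2$. Choose $i$ with $|S\cap A_i|\ge|A_i|/4$, and take the height on $S$ given by $B_i$. Put $M(s)=|S_{\le s}|$. By \eqref{f:levels} and our supposition,
\[
K^{-C_0}/8\le M(h)\le M(3h)<\alpha\,.
\]
The function $N(s)=\frac14\int_{-\infty}^s\rho$ satisfies $N\le M+\rho$ and $N(2h)\le M(3h)+e^{-h/2}\le2\alpha$. The mean value theorem for $N^{1/3}$ gives $s\in[h,2h]$ at which
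\[
\rho^3\ll\alpha N^2/h^3\ll\alpha\max\{M,\rho\}^2/h^3\,.
\]
So by Lemma \ref{l:PQ}, $\E(S_{\le s},S_{>s})\ll\alpha M(s)^2/h^3$.

Start with $S=A$, and remove such sets $S_{\le s}$ one after another until the remainder $Y$ has size at most $1/2$. Then $|Y|\ge2/5$. The removed sets $X_1,\dots,X_n$, where $n\le8K^{C_0}$, satisfy
\[
\e(X_j,Y)\ll|X_j|(\alpha/h^3)^{1/2}\,,\qquad|X_j+B^{(j)}|\le e^{2h}\,,
\]
where $B^{(j)}$ is one of the $B_i$. By \eqref{f:Ruzsa}, $|X_j+X_j|\le e^{4h}K^{C_0}$.

Write $j\sim l$ if $\E(X_j,X_l)\ge e^{-h}$. In this case some set $T=X_j\cap(X_l+u)$ has size at least $e^{-h}$, and hence
\[
|X_l+B^{(j)}|\le\frac{|X_l+T||B^{(j)}+T|}{|T|}\le e^{7h}K^{C_0}\,.
\]
Applying our supposition to $\bigcup_{l\sim j}X_l$, we get $\sum_{l\sim j}|X_l|<\alpha$ for each $j$. If $j\not\sim l$, then $\langle X_j*Y,X_l*Y\rangle\le e^{-h/2}$ by \eqref{f:mixed}. Therefore
\[
\E(A\setminus Y,Y)=\sum_{j,l}\langle X_j*Y,X_l*Y\rangle\ll\frac{\alpha^2}{h^3}+n^2e^{-h/2}\,.
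\]
For large $C_1$ this is less than $1/(20K)$, which contradicts $\Es[A]\le K$.

For the second assertion, put $r=\lfloor c(\alpha^2K)^{1/3}\rfloor$ with a small absolute constant $c>0$. If $r=0$, take $A=\Z/2\Z$. Otherwise take a $3$--regular graph on $N$ vertices, $24/\alpha\le N\ll1/\alpha$, in which every set $W$ of at most $N/2$ vertices has $\gg|W|$ boundary edges (see \cite{HLW}). Replace each edge by a path with $r$ edges. The new graph has $k$ vertices, $Nr\le k\le2Nr$, which we label by integers.

If a partition of the new graph cuts $b$ edges, then one side contains only $O(b)$ original vertices. This side is covered by the $O(b)$ paths that end at these vertices or are cut. So every set $W$ of at most $k/2$ vertices has $\gg|W|/r$ boundary edges.

Give each original vertex its own $r$ coordinates of $\F_2^{Nr}$. Along each path, replace the coordinates of one end by those of the other, one at a time. This assigns to every vertex $v$ a coordinate subspace $H_v$ of dimension $r$. Put
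\[
A=\bigcup_vH_v\times\{v\}\subseteq\F_2^{Nr}\times\Z\,.
\]
Let $A=X\sqcup Y$, and let $f_v$ be the density of $X$ over $v$. Interchanging $X$ and $Y$ if necessary, we may assume that $W=\{v:f_v>1/2\}$ has at most $k/2$ vertices. Applying \eqref{f:CS} to each pair of equal or adjacent vertices $v,v'$, we get
\[
8^{-r}\E(X,Y)\ge\frac12\sum_{v,v'}f_v^2(1-f_{v'})^2\gg\frac{|W|}r+\sum_{v\notin W}f_v^2\ge\frac1r\sum_vf_v^2\ge N\frac{|X|^2}{|A|^2}\,.
\]
Thus $\Es[A]\ll k^3/N\ll r^3/\alpha^2$, and so $\Es[A]\le K$ if $c$ is small.

Finally, let $A'\subseteq A$, $|A'|\ge\alpha|A|$. Then $A'$ has density at least $\alpha/2$ over each of at least $\alpha k/2\ge12r$ vertices. A given $H_v$ meets $H_{v'}$ nontrivially for at most $5(r+1)$ vertices $v'$. Hence two of our vertices have $H_v\cap H_{v'}=\{0\}$, and
\[
\D[A']\ge\frac{\alpha^22^r}{4k}\ge K^{-O(1)}2^r\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
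\bibitem{BSz} A. Balog, E. Szemer\'edi, {\it A statistical theorem of set addition}, Combinatorica 14 (1994), 263--268.
\bibitem{ER} G. Elekes, I. Z. Ruzsa, {\it The structure of sets with few sums along a graph}, J. Combin. Theory Ser. A 113 (2006), 1476--1500.
\bibitem{Fuj} S. Fujishige, {\it Lexicographically optimal base of a polymatroid with respect to a weight vector}, Math. Oper. Res. 5 (1980), 186--196.
\bibitem{Gowers} W. T. Gowers, {\it A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998), 529--551.
\bibitem{HLW} S. Hoory, N. Linial, A. Wigderson, {\it Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.
\bibitem{LR} T. Leighton, S. Rao, {\it Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM 46 (1999), 787--832.
\bibitem{Pet} G. Petridis, {\it New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.
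\bibitem{RS} C. Reiher, T. Schoen, {\it Note on the theorem of Balog, Szemer\'edi, and Gowers}, Combinatorica 44 (2024), 691--698.
\bibitem{Ruzsa} I. Z. Ruzsa, {\it An application of graph theory to additive number theory}, Scientia Ser. A 3 (1989), 97--109.
\bibitem{Sh1} I. D. Shkredov, {\it On common energies and sumsets}, J. Combin. Theory Ser. A 213 (2025), 106026.
\bibitem{Sh2} I. D. Shkredov, {\it On common energies and sumsets II}, arXiv:2502.20702.
\bibitem{TV} T. Tao, V. Vu, {\it Additive combinatorics}, Cambridge University Press, 2006.
\bibitem{Zhi} Y. Zhi, {\it Quantitative Balog--Szemer\'edi--Gowers bounds via truncated energies}, arXiv:2612.35544.
\end{thebibliography}

\end{document}
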